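# The countable cover conditions are sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Törmä found three necessary conditions for a vertically constant subshift to be a factor of a countable shift of finite type. He proved them sufficient in two special classes and asked whether they are always sufficient. We prove that they are, in every dimension $d\ge2$. We also characterize the factors of countable shifts of finite type among all $\mathbb Z^2$-subshifts without aperiodic points.

## 1. Introduction

A subshift is *countably covered* if it is the image, under a block code, of a shift of finite type (SFT) with countably many configurations. The *lift* $Y^\dagger\subseteq\Gamma^{\mathbb Z^d}$ of a subshift $Y\subseteq\Gamma^{\mathbb Z}$ consists of the configurations $(x_1,\dots,x_d)\mapsto y_{x_1}$ with $y\in Y$. The vertically constant subshifts are exactly the lifts.

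Aubrun and Sablik [AS], and Durand, Romashchenko and Shen [DRS], proved that for $d\ge2$ the lift is sofic if and only if $Y$ is effectively closed. Törmä [T1] proved that if $Y^\dagger$ is countably covered, then $Y$ satisfies the *countable cover conditions*:

- **(C1)** $Y$ is effectively closed, that is, defined by a computably enumerable set of forbidden words.
- **(C2)** Every $y\in Y$ is ultimately periodic to the left and to the right.
- **(C3)** Given nonempty words $u,v,w$, it is decidable whether ${}^\infty uvw^\infty\in Y$.

He asked whether the converse holds. The best previous results establish it in two cases:

1. $Y$ is contained in a countable one-dimensional sofic shift [T1].
2. $Y$ is contained in a gap width shift with computable gap function [T2]. Here the number of nonzero symbols in a configuration is bounded by a computable function of the least distance between two of them.

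Subshifts of either kind have only finitely many periodic points. Even inside gap width shifts, the case where the gap function has no computable bound is explicitly left open in [T2]. We answer the question in full.

**Theorem 1.** *Let $Y\subseteq\Gamma^{\mathbb Z}$ be any subshift and let $d\ge2$. Then $Y^\dagger\subseteq\Gamma^{\mathbb Z^d}$ is countably covered if and only if $Y$ satisfies (C1)–(C3).*

In the plane, the configurations need not share a direction of periodicity. Call $z\in\Gamma^{\mathbb Z^2}$ *tame* if it has a period $\vec v\ne0$ and, on each side of some strip parallel to $\vec v$, agrees with a doubly periodic configuration. A tame configuration has a finite description: $\vec v$, the strip, one period of its contents, and the two doubly periodic configurations.

**Theorem 2.** *Let $Z\subseteq\Gamma^{\mathbb Z^2}$ be a subshift in which every configuration has a nonzero period. Then $Z$ is countably covered if and only if $Z$ is effectively closed, all its configurations are tame, and it is decidable whether a given tame configuration belongs to $Z$.*

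**Method.** The covers of [AS, DRS] contain an infinite hierarchy of squares, which can be positioned in uncountably many ways. Our hierarchy can skip levels, and the levels it uses vary from place to place. Levels are skipped exactly where the input has been recognized as a piece of a known point of $Y$. An infinite hierarchy would certify that the input belongs to $Y$, but on such an input all high levels must be skipped. So every hierarchy is finite.

We borrow the use of free rows and columns from Robinson [R], and the passing of input letters to higher levels from [DRS]. Square grids forced by diagonals, and tilings simulated on grids of unbounded mesh, are used in [T1].

In Sections 2–5 we fix a nonempty $Y$ satisfying (C1)–(C3). All intervals are intervals of integers.

## 2. Sequences at a given scale

Fix an algorithm listing all triples $(u,v,w)$ with ${}^\infty uvw^\infty\in Y$, and one listing forbidden words that define $Y$. Each prints at most one letter per step. Let $Y_j$ be the union of the orbit closures of the points listed within $j$ steps, and let $F_j$ be the set of forbidden words listed within $j$ steps. Then $Y_0=\emptyset$ and $Y=\bigcup_jY_j$.

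The *rank* of $z\in\Gamma^{\mathbb Z}$ is $\rho(z)=\min\{j:z\in Y_j\}$, with $\rho(z)=\infty$ for $z\notin Y$. Every $z\in Y_j$ has *tails* $z^-,z^+\in Y_j$. These have periods at most $j$ and satisfy, for some $p$,
$$z=z^-\text{ on }(-\infty,p),\qquad z=z^+\text{ on }[p+j,\infty).\tag{1}$$

We use the following consequence of the Fine–Wilf theorem [FW].

**(FW)** Two configurations that have periods at most $j$ and agree on $2j$ consecutive positions are equal.

Let $E=2^g\ge4$ be a constant, to be fixed in Section 3. Put
$$B(W)=(3W)^E,\qquad W_0=1,\qquad W_{j+1}=W_jB(W_j).$$
Each $W_j$ is a power of $3$, and $W_{j+1}\ge81W_j$ and $W_j\ge5j$.

Fix $y\in\Gamma^{\mathbb Z}$. A *$j$-run* is a finite or infinite sequence of consecutive intervals of length $W_j$, called its *cells*. The following notions are relative to $y$ and the run.

- The *window* $I^*$ of a cell $I$ is the union of the cells of the run at distance at most 2 from $I$.
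- The cell $I$ is *calm* if $y|_{I^*}$ has a period in $[1,j]$. Its *model* is then the periodic extension of $y|_{I^*}$, which is unique by (FW). Other cells are *rough*.
- A *cluster* consists of 4, 5 or 6 consecutive rough cells with a calm cell immediately on each side. The *model* of each of its cells equals $y$ on the cluster, the model of the left calm neighbour to the left of the cluster, and the model of the right calm neighbour to the right. Rough cells outside clusters have no model.
- The rank $\rho(I)$ is the rank of the model of $I$, or $\infty$ if there is none.
- The *weight* of $I$ is $7$ if $\rho(I)>j$. Otherwise it is $0$ if $I$ is calm and $1$ if $I$ is rough. The *load* of a set of cells is the sum of their weights.

Three facts follow directly from the definitions and (FW).

- **(M1)** Adjacent calm cells have the same model. The models of the two neighbours of a cluster are the tails of the model of the cluster.
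- **(M2)** The model of $I$ agrees with $y$ on $I^*$.
- **(M3)** Calmness and the model of $I$ depend only on the cells within distance 8 of $I$ and their letters.

**Lemma 3.** *Let $y\in Y_j$. A $j$-run covering $\mathbb Z$ has load at most 6, and all its cells satisfy $\rho(I)\le\rho(y)$. The latter inequality also holds in any $j$-run whose three outermost cells at each existing end are calm.*

*Proof.* Take $p$ as in (1) for $y$. Every cell contains $2j$ consecutive positions on one side of $[p,p+j)$. Hence, in any $j$-run, every calm cell has model $y^-$ or $y^+$. If $y$ has a period at most $j$, all cells are calm and we are done.

Otherwise, consider a run covering $\mathbb Z$, and put $D=[p-2j,p+3j)$. A cell whose window misses $D$ is calm. A cell whose window contains $D$ is rough, since a periodic model would equal $y^-$ and $y^+$ by (FW), and hence would equal $y$.

The interval $D$ meets one or two cells. In the first case five consecutive windows contain $D$ and no other meets it. In the second case four consecutive windows contain $D$, and only one more on each side meets it. So the rough cells form a single cluster, which contains $D$. Its neighbours have models $y^-$ and $y^+$, so its model is $y$. This proves the first assertion.

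For the second, extend the run to cover $\mathbb Z$. Rough cells of the original run and their neighbours keep their windows. So these rough cells, if there are any, form the cluster just described, with the same model. ∎

**Lemma 4.** *If a $j$-run has load at most 6, then $y$ agrees on it with some $z\in Y_j$. If the run has a last cell $[q,p)$, then moreover $z=z^+$ on $[q,\infty)$. The symmetric statement holds for a first cell.*

*Proof.* Every cell has a model in $Y_j$. Thus every rough cell lies in a cluster, and there is at most one cluster. Let $z$ be its model or, if there is no cluster, the common model of all cells. Apply (M1) and (M2), noting that an end cell cannot belong to a cluster. ∎

### The intended hierarchy

Let $y\in Y$ and $n=\rho(y)$. The *standard $j$-cells* are the intervals $[kW_j,(k+1)W_j)$, regarded as a run covering $\mathbb Z$. For such a cell with $j\ge1$, put
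$$c(I)=\min(j-1,\rho(I)).$$
*Select* all standard $n$-cells. Whenever a $j$-cell $I$ with $j\ge1$ is selected, select its *children*, the standard $c(I)$-cells inside it. The selected cells containing a given position form a chain from level $n$ down to level $0$.

**Lemma 5.**

(a) *Let $I$ be a selected $j$-cell with $i=c(I)\le j-2$. The standard $i$-cells inside $I$ and its two neighbours have load at most 6.*

(b) *Let $J$ be a selected $a$-cell whose right neighbour is not selected. Then $J$ and the two cells to its left are calm. Moreover, some selected cell $I'$ begins where $J$ ends, has a selected left neighbour, and satisfies $c(I')=c(J)$; and all children of $J$ and of $I'$ have weight 0. The same holds with left and right exchanged.*

*Proof.* Suppose a standard $j$-cell has model $z$, and let $l<j$. By (M2), (M3) and $8W_l\le W_j$:

$(*)$ The standard $l$-cells inside this cell and its two neighbours have the same calmness and models for $y$ as for $z$.

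In (a) we have $\rho(I)=i$, so the model $z$ of $I$ lies in $Y_i$. Apply $(*)$ and Lemma 3.

For (b), let $p-1$ be the last position of $J$. Let $j>a$ be least such that $p-1$ and $p$ both lie in selected $j$-cells, say $I$ and $I'$. Such a $j$ exists because $a<n$. At no level in $[a,j)$ do both positions lie in selected cells. Since $c(I)\ge a$, it follows that $c(I)\ne c(I')$.

Write $\{I,I'\}=\{K,L\}$ with $i=c(K)<m=c(L)$. Then $i\le j-2$, so $\rho(K)=i$. If $K$ were rough, $L$ would belong to its cluster or be a neighbour of that cluster. Then (M1) would give $\rho(L)\le i$, which is false. So $K$ is calm. Its model $z$ is periodic and lies in $Y_i$, so it has a period at most $i$.

By $(*)$, all standard cells of levels $i$ and $m$ in $K\cup L$ are calm with model $z$. Hence the chains in $K$ begin with levels $j,i$, and those in $L$ begin with levels $j,m,i$. Both $p-1$ and $p$ lie in selected $i$-cells, so $i<a$. Therefore $a=m$, $L=I$ and $K=I'$, and all the assertions follow. ∎

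## 3. Local rules on strips

A *strip* is a set $C\times\mathbb Z$, where $C$ is a nonempty, possibly infinite interval. We write its coordinates as $(k,r)$. We shall define a finite alphabet and finitely many rules of finite range, which may refer to the sides of the strip. A labelling that obeys them is a *valid strip*. Every level of the hierarchy will use these same rules.

### Records

Each symbol contains a *record*, which consists of:

- a letter of $\Gamma$;
- four bits $\mathsf{start},\mathsf{tick},\mathsf{first},\mathsf{last}$;
- an *instruction* $(\mathsf h,\mathsf v,\mathsf{op})$, where $\mathsf h,\mathsf v$ are bits and
$$\mathsf{op}\in\{\mathsf{pass},\mathsf{site}\}\cup\{\mathsf{test}(\ell,b):1\le\ell\le\kappa,\ b\in\{0,1\}\}.$$

Fix $\kappa$ with $2^\kappa\ge64|\Gamma|(2\kappa+2)$, and encode records injectively by $\kappa$ bits.

A strip is *$W$-regular* if $\mathsf{start}=1$ exactly on the rows of one residue class modulo $W$ (the *start rows*), and letters and ticks have vertical period $W$. Each column then *displays* a word of length $W$ with a tick pattern, both read upwards from a start row. We describe the effect of the rules only on $W$-regular strips. The rules themselves do not depend on $W$.

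### Geometric devices

A region *stores* a value if a field of the alphabet is constant on it. Bits stored by columns and by rows mark *cuts*. These divide a strip into rectangles, possibly infinite, whose widths and heights we always require to be at least 3.

For $\lambda\in\{k,\ r,\ k-r,\ k+2r\}$, a *$\lambda$-line* in a rectangle is a labelling by the signs of $\lambda(k,r)-\theta$, for some $\theta\in\mathbb Z\cup\{\pm\infty\}$. It *passes through* the positions of sign $0$. Two local conditions characterize these labellings:

- they are invariant under the primitive vector in $\ker\lambda$;
- adjacent signs, read rightwards (upwards if $\lambda=r$), are $--$, $-0$, $0+$ or $++$.

Indeed, the first condition makes the sign a function of $\lambda$, and any two consecutive values of $\lambda$ in the rectangle occur at adjacent positions. A rectangle has only countably many lines.

A rectangle is *squared* if it carries a $(k-r)$-line, its *diagonal*, with sign $\ge0$ on the bottom row and right column, and sign $\le0$ on the top row and left column, whenever these exist. If the height is finite, these inequalities bound the width by the height, and conversely. So a squared rectangle is either a finite square with its main diagonal, or infinite in both dimensions.

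### The rules

**(R1) Basic rules.** The start bit is constant along rows. The bits $\mathsf{first}$ and $\mathsf{last}$ equal 1 exactly in the first and last column of the strip, respectively. No two vertically adjacent positions both have $\mathsf h=1$.

**(R2) Blocks.** The strip carries divisions $P_0,\dots,P_g$ into squared rectangles. The horizontal cuts of $P_0$ lie just below every third start row, as enforced by a counter modulo 3. For each $m<g$:

- Each square of $P_m$ has a *designated column*, marked by a $k$-line with sign $\le0$ on the left column and $\ge0$ on the right column.
- From a square to the one above, the designated column moves one step to the right, cyclically.
- The horizontal cuts of $P_{m+1}$ are exactly the bottom sides of the $P_m$-squares whose designated column is leftmost.
- Every vertical cut of $P_{m+1}$ is a cut of $P_m$.

By induction, $P_m$ is a grid of squares of side $(3W)^{2^m}$. The squares of $P_g$ are called *blocks* and have side $B(W)$. Those of $P_{g-1}$ are called *workspaces* and have side $(3W)^{E/2}$. The positions of the blocks determine all these markings, and every column is designated in some workspace.

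**(R3) Computation.** Each column stores a *label*, consisting of "calm" or "rough" and a weight in $\{0,1,7\}$.

Each workspace contains the space-time diagram of a fixed deterministic Turing machine, with a vertical tape and time running rightwards. The input consists of $E$ in unary, the label of the designated column, and the letters, start bits and ticks of all columns within distance 8 of that column. Absent columns are marked as such. A field that is constant along the rows of the workspace copies these data to its left side. The machine must accept within the workspace, after which its configuration is repeated.

The machine reads off $W$ and checks that $W=W_j$ for some $j$. It then regards the displayed words as the contents of cells of a $j$-run, with $I$ the designated cell. It accepts exactly when:

1. the label is correct for $I$;
2. no word of $F_j$ occurs in $I^*$;
3. if $j\ge1$, the ticks in the word of $I$ are exactly at the multiples of $W_{\min(j-1,\rho(I))}$, counting positions from 0.

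By (M3) the machine has enough information. The two listing algorithms are run for only $j\le W$ steps, and ultimately periodic sequences given by triples of words can be compared up to translation in polynomial time. So the running time is at most $(W+E)^A$, with $A\ge1$ independent of $E$. Since $(W+E)^A\le(2E)^AW^A$, we can now fix $E$ so large that
$$(3W)^{E/2}>(W+E)^A\quad\text{for all }W\ge1,\qquad 3^E>3\kappa.$$
The computation then always fits.

**(R4) Nodes.** Some vertical cuts between blocks are marked. They divide the columns into finite or infinite intervals called *nodes*. A node is *long* if it is more than one block wide. Each block stores which of its two sides are ends of its node, so being long is locally visible. Each node $\nu$ stores two bits $\mathsf{first}(\nu)$ and $\mathsf{last}(\nu)$.

Column $k$, of weight $\omega(k)$, stores counters in $\{0,\dots,7\}$ satisfying
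$$\alpha(k)=\min(7,\omega(k)+\alpha(k-1)),\qquad \beta(k)=\min(7,\omega(k)+\beta(k+1)),$$
where terms from outside the node are omitted. In a finite node these are the partial sums of the weights, capped at 7. In an infinite node they are monotone upper bounds for the capped sums. We require:

- **(N1)** In a long node all counters are at most 6. If two long nodes meet between columns $k$ and $k+1$, then $\alpha(k)+\beta(k+1)\le6$.
- **(N2)** If $\mathsf{last}(\nu)=1$ and $\nu$ has a rightmost column $k$, then $\nu$ is followed in the strip by a node $\nu'$ with $\mathsf{first}(\nu')=0$, and $\alpha(k)=\beta(k+1)=0$. The symmetric rule also holds.
- **(N3)** The three outermost columns at each side of the strip are labelled calm.

**(R5) Boxes.** Each node is divided into squared rectangles, called *boxes*, by horizontal cuts of its own. These must lie on horizontal cuts between blocks. So a finite node with $N$ columns is a stack of $N\times N$ boxes, with $B(W)\mid N$, and an infinite node has at most two boxes.

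Each box stores an additional record, the *box record*, whose bits $\mathsf{first}$ and $\mathsf{last}$ are those of the node. In a finite box we use coordinates $0\le k,r<N$.

**(R6) Instructions.** Each box carries a $(k+2r)$-line. If the box has a lower right corner, this line passes through the position one step up and one step left of that corner. The box also carries a horizontal and a vertical line, its *axes*, which pass through any common point of the first line and the diagonal. In a finite box the first line is $k+2r=N$, so the axes meet at $(N/3,N/3)$.

Let the box record have instruction $(\mathsf h_0,\mathsf v_0,\mathsf{op}_0)$ and encoding $b_1\cdots b_\kappa$. The instruction at each position of the box is prescribed as follows, using the first case that applies.

- $\mathsf h$ is $\mathsf h_0$ on the bottom row, $1$ on the horizontal axis, and $0$ elsewhere.
- $\mathsf v$ is $\mathsf v_0$ on the left column, $1$ on the vertical axis, and $0$ elsewhere.
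- $\mathsf{op}$ is $\mathsf{op}_0$ at the lower left corner, $\mathsf{site}$ where the axes meet, $\mathsf{test}(\ell,b_\ell)$ at $\ell$ steps above that point for $1\le\ell\le\kappa$, and $\mathsf{pass}$ elsewhere.

The tests fit in a finite box because $N>3\kappa$.

**(R7) Pointer.** Each box carries two more lines, $k=k_0$ and $r=r_0$. The first has sign $\le0$ on the left column and $\ge0$ on the right column. The second has sign $\le0$ on the bottom row and sign $+$ on all other start rows. In a finite box this means $0\le k_0<N$ and $0\le r_0<W$.

The box stores four bits telling whether $k_0=0$, $k_0=N-1$, $r_0=0$ and $r_0=W-1$. They are checked where the two lines meet, and the letter at that position must equal the letter of the box record. The box record has $\mathsf{tick}=1$ exactly when $r_0=0$, and $\mathsf{start}=1$ exactly when $k_0=r_0=0$.

From a box to the one above, $k_0W+r_0$ increases by 1 modulo $NW$. To make this rule local, add a vertical line through the point where $r=r_0$ meets the diagonal. According to the four bits, each of the lines $k=k_0$ and $k=r_0$ must then continue straight into the next box, move one step to the right, or restart in the left column.

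This completes the rules. A single box filling $\mathbb Z^2$, with all signs $+$ and all instructions $(0,0,\mathsf{pass})$, satisfies (R5)–(R7).

**Lemma 6.** *Consider valid $W$-regular strips with given columns, displayed words and tick patterns.*

(a) *In a node with $N<\infty$ columns, the successive box records display the concatenation of the $N$ words, with period $NW$ and with ticks at the multiples of $W$.*

(b) *The symbols in a finite node are determined by the positions and records of its boxes.*

(c) *There are only countably many possibilities for the symbols in an infinite node. In each of them, $\mathsf h=1$ occurs on finitely many rows, $\mathsf v=1$ on finitely many columns, and $\mathsf{op}=\mathsf{site}$ at finitely many positions.*

*Proof.* Part (a) is (R7), since the bottom row of a box is a start row.

For (b), the boxes determine the blocks, and hence the start rows and the markings of (R2). Labels, computations and counters are then determined. The start bits of the box records determine the pointers, and (R5)–(R7) determine the rest.

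For (c), there are countably many positions for the blocks, and these again determine (R2) and (R3). The counters are monotone with finitely many values, so they have countably many possibilities. There are at most two boxes, each carrying finitely many lines and stored values. The last assertion follows from (R6). ∎

### Recoding by Wang tiles

Let $R\ge1$ bound the range of the rules, and fill the outside of a strip with a symbol $\bot$. Let $\tau$ be the set of $(2R+1)\times(2R+1)$ patterns in which the rules hold at the centre and $\bot$ fills some (possibly no) outermost columns, not including the central column. The *record of a tile* is that of its central symbol.

The top, bottom, left and right *colours* of a tile are its $2R$ outermost rows or columns on that side. There is one exception: if the column next to the centre on the left or right is filled with $\bot$, the colour on that side is a special colour called *blank*.

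Valid strips correspond bijectively to $\tau$-tilings of strips in which blank occurs exactly on the sides. The top colour of a tile determines its record. In a vertical stack of matching tiles, the right colours are either all blank or all nonblank, and likewise the left colours. By (R1), no two consecutive tiles of such a stack have $\mathsf h=1$.

## 4. The SFT and its hierarchy

The SFT $X$ on $\mathbb Z^2$ has two tracks. The *ground track* is a $\tau$-tiling without blank colours, whose records have vertically constant letters and $\mathsf{start}=\mathsf{tick}=1$. It is therefore a valid 1-regular strip. The block code $\pi$ outputs its letters.

The *wire track* holds four colours at each position, each being blank or a colour of $\tau$. They must match across edges. They are subject to the instruction in the ground record at the same position:

- If $\mathsf h=0$, the left and right colours are blank. If $\mathsf v=0$, the top and bottom colours are blank.
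- If $\mathsf{op}=\mathsf{site}$, the four colours form a tile of $\tau$. Such a position is a *site*.
- Otherwise the left colour equals the right colour, and the top colour equals the bottom colour.
- If $\mathsf{op}=\mathsf{test}(\ell,b)$, the vertical colour is the top colour of a tile whose record has $\ell$th bit $b$.

Fix $\xi\in X$, and let $y\in\Gamma^{\mathbb Z}$ be its sequence of letters. We construct cells and layers of $\xi$ by induction on their width.

A *cell* of width $W$ is an interval $I$ of length $W$, with a division of $I\times\mathbb Z$ into $W\times W$ *squares*, each of which is assigned a tile of $\tau$. A *layer* is a sequence of consecutive cells of equal width $W$, with their squares at the same heights, whose tiles form a valid $W$-regular strip in which the column of each cell $I$ displays $y|_I$.

The cells of width 1 are the single positions, with their ground tiles. They form the *ground layer*. All other cells are the finite nodes of layers. A node consisting of $N$ cells of width $V$, its *children*, is a cell of width $NV$ whose squares are its boxes. We identify any node with the union of its cells.

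The *record of a square* is its ground record if the width is 1, and its box record otherwise. The next lemma supplies the tiles.

**Lemma 7.** *Let $Q$ be a square of a cell $I$ of width $W$, and let its record have instruction $(\mathsf h_0,\mathsf v_0,\mathsf{op}_0)$.*

(a) *The ground has $\mathsf h=\mathsf h_0$ along the bottom row of $Q$, and $\mathsf v=\mathsf v_0$ along its left column. It has $\mathsf{op}=\mathsf{op}_0$ at the lower left corner, and $\mathsf{pass}$ elsewhere on this row and column.*

(b) *If $W>1$, the position at offset $(W/3,W/3)$ in $Q$ is a site. Within $Q$, its row has $\mathsf h=1$, its column has $\mathsf v=1$, and neither contains another site. The wire tile at this site has the same record as $Q$.*

*We call this the tile of $Q$, and call its row and column a site row and a site column of $I$.*

(c) *Suppose $x\in I$ and the ground has $\mathsf h=1$ at $(x,t)$. Then either $t$ is a site row of a cell $J$ with $x\in J\subseteq I$, or $t$ is the bottom row of a square of $I$ whose record has $\mathsf h=1$. The analogous statement holds for $\mathsf v$ and columns.*

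*Proof.* The case $W=1$ is trivial. Otherwise $Q$ is an array of squares $Q_{k,r}$ of the children. By induction their records are the ones appearing in the strip, so they obey (R6).

Part (a), applied to the squares $Q_{k,0}$ and $Q_{0,r}$, gives (a) for $Q$. Applied to the squares $Q_{k,N/3}$ and $Q_{N/3,r}$, it gives the assertions about instructions in (b). The top colour of the site then travels unchanged to the $\kappa$ tests above it. These force the record of the wire tile to equal the box record.

For (c), apply (c) to the child containing $x$, and then use (R6). ∎

By (b), the tiles of vertically consecutive squares of a cell match.

Starting from a position $x$ and repeatedly passing from a cell to the node that contains it, we obtain the *chain* of $x$. Every node containing $x$ is in this chain, since one of its cells contains $x$. In particular, distinct cells of equal width are disjoint. The next lemma is the inductive step that allows chains to continue.

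**Lemma 8.** *Let $W>1$, and suppose that every cell of width less than $W$ lies in a unique layer. Then so does every cell of width $W$.*

*Proof.* Let $I=[p-W,p)$ be a cell whose tiles have nonblank right colours. We claim that $I$ is followed by a cell of width $W$ with the same site rows.

The site rows of $I$ form a residue class $S$ modulo $W$. For $t\in S$ the wire between $(p-1,t)$ and $(p,t)$ is nonblank, so $\mathsf h=1$ at $(p,t)$.

Let $K$ be the last member of the chain of $p$ with width less than $W$, and let $\nu$ be the node containing $K$. Then $\nu$ begins at $p$, because every node that contains $p-1$ and has cells of width less than $W$ lies inside $I$.

Suppose that some $t\in S$ is a site row of a cell $J$ with $p\in J\subseteq K$. Then $J$ has nonblank left colours, so it has a left neighbour $J'$ in its layer, and $t$ is a site row of $J'$. But $J'$ lies below $I$ in the chain of $p-1$, so every site row of $I$ is the bottom row of a square of $J'$. This is a contradiction.

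By Lemma 7(c), every $t\in S$ is therefore the bottom row of a square of $K$ with $\mathsf h=1$. By Lemma 6(c), $\nu$ is finite, say of width $W'\ge W$. If a square of $\nu$ has bottom row $q$, then (R6) gives
$$S\subseteq q+\{0,W'/3\}+W'\mathbb Z.$$
The image of $S$ in $\mathbb Z/W'\mathbb Z$ is a coset of a subgroup, whereas $\{q,q+W'/3\}$ is not. So the image is a single point. Thus $W'\mid W$, and $W'=W$.

If $S=q+W\mathbb Z$, all tiles of $\nu$ would have $\mathsf h=1$, which is impossible in a matching stack. Hence $S$ is the set of site rows of $\nu$, proving the claim. The wires force the tiles of $I$ and $\nu$ to match. The same argument applies to nonblank left colours.

Now link cells of width $W$ across their nonblank sides. Each maximal linked sequence tiles a strip with blank exactly on its sides, so it gives a valid strip. By Lemma 6(a) and (R1), this strip is $W$-regular and displays the required words. The blank colours determine where a layer ends, which gives uniqueness. ∎

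By (R3), the cells of every layer have width $W_j$ for some $j$, called their *level*. We regard such a layer as a $j$-run for $y$. The load of a node is the sum of the weights of the cells that constitute it. The rules and Lemmas 6–8 give the following.

- **(H1)** No word of $F_j$ occurs in the window of a cell of level $j$.
- **(H2)** The children of a cell $I$ of level $j\ge1$ have level $\min(j-1,\rho(I))$.
- **(H3)** An infinite node has load at most 6. So does the union of two adjacent infinite nodes of one layer.
- **(H4)** If a cell $I$ is last in its layer, then $I$ is followed, in the layer of its children, by a node that is not the first cell of a layer. Both nodes have load 0. The symmetric statement also holds.
- **(H5)** The three outermost cells at each end of a layer are calm.

For (H2), compare the ticks in Lemma 6(a) with (R3). For (H4), the ground layer has no ends, so $I$ is a node. By (R1) and Lemma 7(b), the bits $\mathsf{first}$ and $\mathsf{last}$ of a finite node tell whether it is first or last in its own layer. Now apply (N2).

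## 5. Proof of Theorem 1

Necessity is the theorem of [T1] stated in the introduction. For sufficiency it is enough to treat $d=2$, since a cover can be made constant in any further directions. We show that $\pi(X)=Y^\dagger$ and that $X$ is countable.

### 5.1. The image is contained in $Y^\dagger$

Let $\xi\in X$ have letters $y$. Call two positions equivalent if some node contains both. The class of a position is the union of its chain. A chain either is infinite or ends in an infinite node, so each class is an infinite interval. Hence there are at most two classes.

Suppose there is one class. If the chain of $0$ is infinite, every subword of $y$ lies in cells of arbitrarily high level, and (H1) gives $y\in Y$. Otherwise $\mathbb Z$ is a node, and (H3) and Lemma 4 give $y\in Y$.

Now suppose the classes are $(-\infty,p)$ and $[p,\infty)$. If layers of arbitrarily high level contain both $p-1$ and $p$, then the windows of their cells ending at $p$ exhaust $\mathbb Z$. Again (H1) gives $y\in Y$.

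Otherwise let $\Lambda$ be the highest layer containing both positions. It exists because the ground layer contains both. Let $i$ be its level, and let $\nu\ni p-1$ and $\nu'\ni p$ be its nodes at this boundary. If both are infinite, apply (H3) and Lemma 4.

It remains, by symmetry, to treat the case where $\nu$ is finite. Then $\nu$ is a cell of some level $a>i$. By maximality of $\Lambda$, it is last in its layer $\Lambda_1$. If $\nu'$ were finite, it would likewise be first in its layer, contrary to (H4). So $\nu'=[p,\infty)$. By (H4) and (M1), $y$ agrees on $\nu\cup\nu'$ with a configuration $z'$ that has a period at most $i$.

Let $\nu_1$ be the node of $\Lambda_1$ containing $\nu$. If $\nu_1$ were finite, it too would be last in its layer. Then (H4) would give a node following it in $\Lambda_1$, which is impossible. So $\nu_1$ is all of $\Lambda_1$ and equals $(-\infty,p)$.

By (H3) and Lemma 4, there is $z\in Y_a$ with $y=z$ on $(-\infty,p)$ and $z=z^+$ on $\nu\cup\nu'$. The configurations $z^+$ and $z'$ agree on $\nu$, which has length $W_a\ge2a$. By (FW) they are equal. Hence $y=z\in Y$.

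### 5.2. $X$ is countable

**Every chain is finite.** We now know that $n=\rho(y)$ is finite. By Lemma 3, (H5) and (H2), every cell of level greater than $n$ has children of level at most $n$. So a chain contains at most one cell of level greater than $n$.

It follows that $\mathbb Z$ is the union of one or two infinite nodes. Call their cells the *top cells*. Every other cell descends from a top cell.

**Adjacent cells of equal level lie in the same layer.** Suppose instead that $I\ni p-1$ and $I'\ni p$ have level $j$, with $I$ last and $I'$ first in its layer. Let their children have levels $i$ and $i'$. By symmetry assume $i\le i'$.

By (H4), the layer of the children of $I'$ has a node $\nu\ni p-1$ that is not the last cell of a layer. The chain of $p-1$ has no level strictly between $i$ and $j$. So $i'=i$ and $\nu=I$, a contradiction.

**Counting.** There are countably many choices for $y$, the infinite nodes, their division into top cells, and the heights of the squares of the top cells. Fix these data.

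They determine the intervals of all cells, nodes and layers, by descending induction on the level. Indeed, the cells of level $j$ are top cells or children of higher cells. Their layers are the maximal sequences of adjacent ones, and (H2) then determines their children. All displayed words, tick patterns and positions of squares are therefore determined.

By Lemma 6(c), there are countably many choices for the symbols in the infinite nodes. Fix one. Lemmas 7(b) and 6(b) then determine the symbols in all other nodes, again by descending induction. Hence the ground track and the tiles of all squares are determined.

It remains to count wire tracks. Horizontal colours are blank where $\mathsf h=0$, and they are determined on the site rows within each cell. By Lemma 7(c), every remaining position lies on the bottom row of a square of a top cell whose record has $\mathsf h=1$. By Lemmas 6(c) and 7(a), each infinite node has finitely many such rows, each with finitely many sites within that node. Colours change only at sites, so only finitely many choices remain. The same argument applies to vertical colours. Thus $X$ is countable.

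### 5.3. Every point of $Y^\dagger$ has a preimage

Let $y\in Y$ and $n=\rho(y)$, and take the selected cells of Section 2. As layers, take the maximal runs of adjacent selected cells of equal level. Make the layer of level $n$ a single node. In the other layers, let the nodes be the sets of children of selected cells.

By Lemma 5(b), the three outermost cells at each end of a layer are calm in the full standard run. Shortening their windows changes neither their calmness nor their models, and all other windows are unchanged. So calmness, models and weights computed in a layer agree with those in the full standard run.

**The strips.** In a layer of level $j$, let $(k,r)$ stand for the square $I\times[rW_j,(r+1)W_j)$, where $I=[kW_j,(k+1)W_j)$. Its record has:

- the letter $y_{kW_j+(r\bmod W_j)}$;
- $\mathsf{start}=1$ exactly when $W_j\mid r$;
- $\mathsf{tick}=1$ exactly when $W_{c(I)}\mid r$, and always if $j=0$;
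- the bits $\mathsf{first}$ and $\mathsf{last}$ required by (R1).

Align all grids with the origin, and use the true labels and the true capped partial sums. Then (R2) holds. So does (R3), because $y\in Y$ and $c(I)=\min(j-1,\rho(I))$. A selected $j'$-cell with children of level $j$ gives a node with $N=W_{j'}/W_j$ columns. This node is a union of blocks, and it is long exactly when $j'\ge j+2$.

Rule (N1) holds for the infinite node by Lemma 3. For finite nodes it follows from Lemma 5(a), applied to the wider of the two in the case of adjacent long nodes. Give each finite node the bits $\mathsf{first},\mathsf{last}$ of the corresponding cell, and give the infinite node zeros. Then (N2) and (N3) follow from Lemma 5(b).

We define boxes and instructions by descending on the level. At level $n$, use one infinite box with all signs $+$ and all instructions $(0,0,\mathsf{pass})$. In the node of a selected $j'$-cell $I$, let box number $s$ occupy the rows $[sN,(s+1)N)$. Give it the record already assigned to square number $s$ of $I$, and the pointer defined by
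$$k_0W_j+r_0=s\bmod W_{j'}.$$
Fill in its instructions by (R6). Since $W_j\mid N$, the letter, tick and start bit agree with (R7). The rows with $\mathsf h=1$ in a node are at least $N/3$ apart, so (R1) holds too. All strips are therefore valid. The strip of level 0 is the ground track.

**The wires.** Box records equal the records of the corresponding squares by construction. So the assertions about instructions in Lemma 7 hold, by the same induction. Since all instructions at level $n$ are $(0,0,\mathsf{pass})$, the sites are exactly the positions at offset $(W_j/3,W_j/3)$ in squares of level $j\ge1$. Likewise, every test lies above such a site in the same square and tests a bit of that square's record.

Place the tile of each square at its site, and extend its four colours straight to the sides of the square. Leave all other edges blank.

The site rows and columns of level $j$ have the same 3-adic valuation as $W_j/3$, so different levels never share a row or a column. On each side of a square, the colour either matches that of the adjacent square in the layer or is blank at an end of the layer. Nonblank colours occur only where the corresponding bit $\mathsf h$ or $\mathsf v$ is 1, and every test reads the correct record.

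We have constructed $\xi\in X$ with letters $y$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

First suppose that all configurations of $Z$ have a common nonzero period. After an automorphism of $\mathbb Z^2$, we may assume it is $(0,q)$ with $q\ge1$. Let $Y\subseteq(\Gamma^q)^{\mathbb Z}$ be the subshift obtained by reading rows $0,\dots,q-1$ of the configurations of $Z$. Let $C_q$ be the finite SFT whose $q$ configurations number the rows cyclically modulo $q$.

Reading each column from a row numbered 0 gives a conjugacy
$$Z\times C_q\cong Y^\dagger\times C_q.$$
Being countably covered is preserved by factors and by products with finite SFTs. So $Z$ is countably covered if and only if $Y^\dagger$ is.

The subshift $Z$ is effectively closed exactly when $Y$ is. A configuration with period $(0,q)$ is tame exactly when the corresponding sequence over $\Gamma^q$ is ultimately periodic in both directions. From the description of a tame configuration one can decide whether it has period $(0,q)$ and, if it does, compute a triple $(u,v,w)$ for that sequence. The reverse conversion is also computable. Hence the three conditions of Theorem 2 for $Z$ are equivalent to (C1)–(C3) for $Y$, and Theorem 1 settles this case.

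For the general case we use a result of Grandjean, Hellouin de Menibus and Vanier [GHV, Corollary 2]. It states that if every configuration of a $\mathbb Z^2$-subshift has a nonzero period, then there is a finite set $P$ of nonzero vectors such that every configuration has a period in $P$. Thus
$$Z=\bigcup_{\vec v\in P}Z_{\vec v},$$
where $Z_{\vec v}$ consists of the configurations of $Z$ with period $\vec v$.

In a countable SFT cover of $Z$, the preimage of $Z_{\vec v}$ is again a countable SFT. Conversely, the disjoint union of countable covers of the $Z_{\vec v}$ is a countable cover of $Z$. So $Z$ is countably covered if and only if every $Z_{\vec v}$ is.

The three conditions of Theorem 2 also pass from $Z$ to each $Z_{\vec v}$, and they are preserved by finite unions. The theorem therefore follows from the first case. ∎

## References

[AS] N. Aubrun and M. Sablik, Simulation of effective subshifts by two-dimensional subshifts of finite type, *Acta Appl. Math.* 126 (2013), 35–63.

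[DRS] B. Durand, A. Romashchenko and A. Shen, Fixed-point tile sets and their applications, *J. Comput. System Sci.* 78 (2012), 731–764.

[FW] N. J. Fine and H. S. Wilf, Uniqueness theorems for periodic functions, *Proc. Amer. Math. Soc.* 16 (1965), 109–114.

[GHV] A. Grandjean, B. Hellouin de Menibus and P. Vanier, Aperiodic points in $\mathbb Z^2$-subshifts, *ICALP 2018*, LIPIcs 107; arXiv:1805.08829.

[R] R. M. Robinson, Undecidability and nonperiodicity for tilings of the plane, *Invent. Math.* 12 (1971), 177–209.

[T1] I. Törmä, Countable sofic shifts with a periodic direction, *Theory Comput. Syst.* 64 (2020), 1042–1066; arXiv:1809.03717.

[T2] I. Törmä, On countable SFT covers of sparse multidimensional shift spaces, *Theoret. Comput. Sci.* 1066 (2026), 115755; arXiv:2409.14967.
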